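\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}[1]{\mathbb{I}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\la}{\lambda}
\newcommand{\ua}{^{\uparrow}}
\newcommand{\da}{^{\downarrow}}
\newcommand{\Ca}{\mathcal{C}_{\ca}(\cF_0)}
\newcommand{\Cop}{\mathcal{C}_{\ca}^{\rm op}(\cF_0)}
\newcommand{\efin}{E(\cF_0,\ca)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{span}

\title{\bf Optimal frame completions from Ky Fan's inequality}
\author{Claude}
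\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF_0$ be a finite sequence in $\C^d$, to be completed by vectors of prescribed
norms so as to minimize a strictly convex potential. Massey, Ruiz and Stojanoff
determined the spectral and geometrical structure of the optimal completions. We give a
short and elementary proof of their theorem. A candidate spectrum is defined as the point
of least norm in a polytope. It is compared with the spectrum of an arbitrary completion
by taking traces on subspaces orthogonal to the longest added vectors. The resulting
inequality proves that the candidate is optimal for all convex potentials at once, and
its case of equality gives the structure of all the minimizers.
\end{abstract}

\noindent AMS subject classification: 42C15, 15A42.

\noindent Keywords: frame completions, convex potentials, majorization, Ky Fan's
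inequality, Schur--Horn theorem.

\tableofcontents

\section{Introduction}

A frame for $\C^d$ is a finite spanning sequence $\cF$. The stability with which a vector
is recovered from its frame coefficients depends on the eigenvalues of the frame operator
$S_\cF$, and is best when they are all equal. When constraints rule this out, one
minimizes a measure of their spread, such as the frame potential $\tr S_\cF^2$ of
Benedetto and Fickus \cite{BF}, the mean square error $\tr S_\cF^{-1}$, or a general convex
potential $P_f(\cF)=\tr f(S_\cF)$ \cite{MR}.

In the completion problem, posed for the mean square error in \cite{FMiP}, a sequence
$\cF_0$ is given, and one has to append a sequence $\cG$ with prescribed norms so that
$\cF=(\cF_0,\cG)$ minimizes $P_f$. The so-called feasible case was solved in \cite{MRS1}.
The general case, for strictly convex $f$, is the subject of the main result of Massey,
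Ruiz and Stojanoff in \cite{MRS2}, stated there as Theorems 3.4, 5.1 and 5.6. It makes
three assertions.
\begin{itemize}
\item There is a vector $\mu$ such that $\cF$ is optimal exactly when $S_\cG$ has spectrum
$\mu$ and the spectrum of $S_\cF$ is the sum of those of $S_{\cF_0}$ and $S_\cG$, taken in
opposite orders.
\item In an optimal completion, each irreducible component of $\cG$ lies in an eigenspace
of $S_\cF$, and its frame operator commutes with $S_{\cF_0}$.
\item The vector $\mu$ is the unique minimizer of an explicit convex function on a
polytope, and it belongs to an explicit finite subset of that polytope.
\end{itemize}
The proof in \cite{MRS2} combines Lidskii's inequality and its case of equality, a
submersion theorem for products of unitary groups, and the results of \cite{MRS1}.

Later work strengthened this result. Building on \cite{MRS1,MRS2}, the same authors showed
in \cite{MRS3} that $\mu$ does not depend on $f$. Fickus, Marks and Poteet \cite{FMaP}
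found the optimal spectrum by another route: they characterized the spectra of all
completions by means of eigensteps, and then applied a water-filling algorithm. Massey,
Rios and Stojanoff \cite{MRiS} derived the geometrical structure from a local version of
Lidskii's theorem, and proved that local minimizers are global. The spectral problem had
also been studied earlier in communication theory, by Viswanath and Anantharam \cite{VA}.
For vectors subject only to a common bound on their norms, a recent treatment through
Weyl's inequalities is given in \cite{KMSX}.

Here we obtain the three assertions, together with the independence of $f$, from one chain
of inequalities, Eq.~\eqref{chain}. Let $\nu$ be the candidate spectrum. An exchange
argument shows that each sublevel set of $\nu$ is an interval $\{j+1,\dots,m\}$. Given any
completion, we take the span of the $m$ lowest eigenvectors of $S_{\cF_0}$, and inside it
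a subspace of dimension $m-j$ orthogonal to the $j$ longest added vectors. The trace of
$S_\cF$ on this subspace is at most $\nu_{j+1}+\dots+\nu_m$, and this proves that $\nu$ is
optimal. For an optimal completion the subspace is forced to be a spectral subspace of
$S_\cF$, to reduce $S_{\cF_0}$, and to contain all the other added vectors. This gives the
geometry. The argument needs no Lidskii inequality, differential geometry or eigensteps,
no analysis of an algorithm, and no separation into feasible and non-feasible cases. It
concerns global minimizers only.

Several ingredients are known. The scalar problem of Section \ref{sec:cand} is a case of
the problems with ascending constraints solved by multi-level water-filling in
\cite{VA,PS}. The inequality between the two ends of \eqref{chain} also follows from the
necessity half of \cite[Theorem 1]{FMaP}, which is proved there by interlacing. Our choice
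of subspace is the dimension count of the Courant--Fischer theorem. The contribution of
this note is to match these subspaces with the sublevel sets of $\nu$, so that optimality
and structure both come from the same trace estimate.

Section \ref{sec:pre} fixes the notation and recalls two classical lemmas, with their
proofs. Section \ref{sec:spec} contains the main argument and the spectral description of
the minimizers. Section \ref{sec:struct} deduces the statements on irreducible components
and on the finite set. The Appendix, which is not used elsewhere, recovers the case of
equality in Lidskii's inequality, a byproduct of \cite{MRS2}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $\I{n}=\{1,\dots,n\}$. For a real vector $x$, we let $\tr x$ be the sum of its
entries and $\tr f(x)=\sum_i f(x_i)$. Its rearrangements in decreasing and increasing order
are $x\da$ and $x\ua$; these two words are always meant in the weak sense. The eigenvalues
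of a Hermitian matrix $H$, with multiplicity, form the vectors $\la\da(H)$ and $\la\ua(H)$.
The orthogonal projection onto a subspace $Z$ is $P_Z$, and $x\otimes x$ is the operator
$z\mapsto\langle z,x\rangle x$. The frame operator of a finite sequence $\cG=\{g_i\}$ is
$S_\cG=\sum_i g_i\otimes g_i$. Empty sums are zero, and ONB stands for orthonormal basis.

\subsection{Majorization and Ky Fan's inequality}

For $x,y\in\R^n$, the relation $x\prec y$ means that $\tr x=\tr y$ and
$\sum_{i\le p}x\da_i\le\sum_{i\le p}y\da_i$ for all $p\in\I{n}$. When the traces agree,
these inequalities are equivalent to $\sum_{i\le p}y\ua_i\le\sum_{i\le p}x\ua_i$ for all
$p\in\I{n}$. Nonnegative vectors of different lengths are compared after padding with
zeros. The only results that we use without proof are the following two textbook facts
\cite[Sections 3.C and 5.A]{MOA}.
\begin{enumerate}
\item[(M1)] If $x\prec y$ and $f$ is a real convex function on an interval containing
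their entries, then $\tr f(x)\le\tr f(y)$. If $f$ is strictly convex, equality holds only
when $x\da=y\da$.
\item[(M2)] If $x\prec y$ and $x'\prec y'$, then $(x,x')\prec(y,y')$.
\end{enumerate}

\begin{lem}[Ky Fan \cite{Fan}]\label{fan}
Let $H$ be a Hermitian operator with eigenvalues $h_1\le\dots\le h_n$, and let $Z$ be a
subspace of dimension $p\ge1$. Then
\[
h_1+\dots+h_p\ \le\ \tr P_ZH\ \le\ h_{n-p+1}+\dots+h_n .
\]
If equality holds on one side, then $Z$ has an ONB of eigenvectors of $H$ whose
eigenvalues are the $p$ summands on that side.
\end{lem}

\begin{proof}
Take an ONB with $Hu_i=h_iu_i$ and put $w_i=\|P_Zu_i\|^2\in[0,1]$. Since $\sum_iw_i=p$,
\[
\tr P_ZH-\sum_{i\le p}h_i=\sum_{i\le p}(h_p-h_i)(1-w_i)+\sum_{i>p}(h_i-h_p)\,w_i\ \ge\ 0 .
\]
In case of equality, $u_i\in Z$ when $h_i<h_p$, and $u_i\perp Z$ when $h_i>h_p$. Thus $Z$
is the sum of the eigenspaces for eigenvalues below $h_p$ and a subspace of
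$\ker(H-h_pI)$. For the upper bound, replace $H$ by $-H$.
\end{proof}

\subsection{Completions with prescribed norms}

Throughout, we fix a finite sequence $\cF_0$ in $\C^d$ and a vector $\ca=(a_i)_{i\in\I{k}}$
with $a_1\ge\dots\ge a_k>0$ and $k\ge d-\rk S_{\cF_0}$. The last condition says that some
completion is a frame. We put
\[
S_0=S_{\cF_0},\qquad \la=\la\ua(S_0),
\]
and fix an ONB $\{e_i\}_{i\in\I{d}}$ with $S_0e_i=\la_ie_i$. Following \cite{MRS2}, let
\begin{align*}
\Ca&=\{(\cF_0,\cG):\ \cG=\{g_i\}_{i\in\I{k}}\subseteq\C^d,\ \ \|g_i\|^2=a_i
      \text{ for } i\in\I{k}\},\\
\Cop&=\{\cF=(\cF_0,\cG)\in\Ca:\ \la\da(S_\cF)=(\la+\la\da(S_\cG))\da\},\\
\Gamma_d(\ca)&=\{\gamma\in\R^d_{\ge0}:\ \gamma=\gamma\da,\ \ \ca\prec\gamma\}.
\end{align*}
In \cite{MRS2} the vector $\la$ is decreasing and the elements of $\Gamma_d(\ca)$ are
increasing. Reversing the order of the indices translates between the two conventions.

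We also fix a strictly convex function $f:[0,\infty)\to\R$. To include the mean square
error, we allow instead a strictly convex $f:(0,\infty)\to\R$ extended by $f(0)=+\infty$.
The problem is to describe the minimizers of $P_f(\cF)=\tr f(S_\cF)$ on $\Ca$.

Completions are produced by the existence half of the Schur--Horn theorem \cite{Horn}, in
its frame version \cite{AMRS}. We recall the standard proof by plane rotations (compare
\cite{CL}).

\begin{lem}\label{horn}
For each $\gamma\in\Gamma_d(\ca)$ there is $\cF_\gamma=(\cF_0,\cG)\in\Ca$ with
$S_\cG=\sum_{i}\gamma_i\,e_i\otimes e_i$.
\end{lem}

\begin{proof}
Pad $\ca$ and the list of vectors $x_i=\sqrt{\gamma_i}\,e_i$ with zeros to a common length
$n$. It suffices to prove the following by induction on $n$: if $x_1,\dots,x_n$ are
pairwise orthogonal, with decreasing squared norms $b_1,\dots,b_n$, and $\ca\prec b$, then
$\sum x_i\otimes x_i=\sum g_i\otimes g_i$ for some vectors with $\|g_i\|^2=a_i$. The case
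$n=1$ is clear. For $n>1$ we have $b_1\ge a_1\ge a_n\ge b_n$, so $b_l\ge a_1\ge b_{l+1}$
for some $l<n$. Choose $\theta$ with $b_l\cos^2\theta+b_{l+1}\sin^2\theta=a_1$, and
replace $x_l,x_{l+1}$ by
\[
g_1=\cos\theta\;x_l+\sin\theta\;x_{l+1},\qquad y=-\sin\theta\;x_l+\cos\theta\;x_{l+1}.
\]
This preserves the frame operator, and $\|g_1\|^2=a_1$. The vectors
$x_1,\dots,x_{l-1},y,x_{l+2},\dots,x_n$ are pairwise orthogonal, with decreasing squared
norms. The sum of the first $p$ of these squared norms is at least $pa_1$ if $p<l$, and
equals $b_1+\dots+b_{p+1}-a_1$ if $p\ge l$. So they majorize $(a_2,\dots,a_n)$, and the
induction hypothesis applies.
\end{proof}

\section{The spectrum of the optimal completions}\label{sec:spec}

\subsection{A candidate spectrum}\label{sec:cand}

Consider the compact convex set
\[
Q=\Big\{x\in\R^d_{\ge0}:\ \tr x=\tr\ca,\quad
\sum_{i>j}x_i\le\sum_{i>j}a_i\ \text{ for } 1\le j<d\Big\}.
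\]
It contains $(\tr\ca,0,\dots,0)$, and its decreasing elements are exactly those of
$\Gamma_d(\ca)$.

\begin{fed}
Let $\mu$ be the minimizer of $\sum_i(\la_i+x_i)^2$ over $x\in Q$, and let $\nu=\la+\mu$.
\end{fed}

\noindent These vectors depend only on $\la$ and $\ca$, and not on $f$.

\begin{lem}\label{shape}
The vectors $\mu$ and $\nu$ have the following properties.
\begin{enumerate}
\item If $i<l$ and $\mu_l>0$, then $\nu_i\ge\nu_l$, that is,
$\mu_i-\mu_l\ge\la_l-\la_i\ge0$. In particular $\mu\in\Gamma_d(\ca)$.
\item If $\nu_j>\nu_{j+1}$, then $\sum_{i>j}\mu_i=\sum_{i>j}a_i$.
\item If $t$ is an entry of $\nu$, then $\{i:\nu_i\le t\}=\{j+1,\dots,m\}$ for some
$0\le j<m\le d$, and
\begin{equation}\label{level}
\sum_{i=j+1}^m\nu_i=\sum_{i=j+1}^m\la_i+\sum_{i>j}a_i .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Moving an amount $\varepsilon>0$ from $\mu_l$ to $\mu_i$ changes the objective by
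$2\varepsilon(\nu_i-\nu_l)+2\varepsilon^2$. So if $\nu_i<\nu_l$, this move must leave $Q$
for every small $\varepsilon$.

1. A small move from $\mu_l>0$ to an earlier entry increases no tail sum, so it stays in $Q$.

2. Here $\mu_j>\mu_{j+1}\ge0$, because $\la_j\le\la_{j+1}$. A move from $\mu_j$ to
$\mu_{j+1}$ changes only the tail sum over $i>j$. Hence the constraint on this sum must
hold with equality.

3. The positive entries of $\mu$ are $\mu_1,\dots,\mu_r$ for some $r$. By item 1, $\nu$ is
decreasing on $\I{r}$. After $r$ it coincides with $\la$ and is increasing. So
$\{i:\nu_i\le t\}$ is an interval $\{j+1,\dots,m\}$. For $i>m$ we have $\nu_i>t\ge\nu_m$,
and item 1 gives $\mu_i=0$. Also, either $j=0$ or $\nu_j>t\ge\nu_{j+1}$. By the trace
condition or by item 2, $\sum_{i=j+1}^m\mu_i=\sum_{i>j}a_i$, which is \eqref{level}.
\end{proof}

\subsection{The trace inequality and its case of equality}

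\begin{teo}\label{core}
Let $\cF=(\cF_0,\cG)\in\Ca$ and $S=S_\cF$. Then $\nu\prec\la\da(S)$. If moreover
$\la\da(S)=\nu\da$, then:
\begin{enumerate}
\item every $g_i$ is an eigenvector of $S$;
\item there is an ONB $\{v_i\}_{i\in\I{d}}$ with $S_0v_i=\la_iv_i$ and $S_\cG v_i=\mu_iv_i$
for all $i\in\I{d}$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $t_1<\dots<t_q$ be the distinct entries of $\nu$. Fix $s\in\I{q}$, write
$\{i:\nu_i\le t_s\}=\{j+1,\dots,m\}$ as in Lemma \ref{shape}, and put $p_s=m-j$.
Orthogonality to the vectors $g_i$ with $i\le j$ imposes at most $j$ linear conditions. So
we can choose a subspace
\[
Z_s\subseteq\gen\{e_1,\dots,e_m\}\qquad\text{with}\qquad
\dim Z_s=p_s\quad\text{and}\quad g_i\perp Z_s\ \text{ for } i\le j .
\]
With $P=P_{Z_s}$ we have
\begin{equation}\label{chain}
\sum_{i\le p_s}\la\ua_i(S)\ \le\ \tr PS\ =\ \tr PS_0+\sum_{i>j}\|Pg_i\|^2
\ \le\ \sum_{i=j+1}^m\la_i+\sum_{i>j}a_i\ =\ \sum_{i\le p_s}\nu\ua_i .
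\end{equation}
The first inequality is the lower bound of Lemma \ref{fan} for $S$. The second uses
$\|Pg_i\|^2\le a_i$ and the upper bound of Lemma \ref{fan} for the restriction of $S_0$ to
$\gen\{e_1,\dots,e_m\}$. The last equality is \eqref{level}.

Thus $D(p)=\sum_{i\le p}\big(\la\ua_i(S)-\nu\ua_i\big)$ is nonpositive at $p_0=0$ and at
$p_1,\dots,p_q=d$. Since $\nu\ua_i=t_s$ for $p_{s-1}<i\le p_s$, the sequence $D$ is convex
between $p_{s-1}$ and $p_s$. Hence $D\le0$ everywhere. As $\tr S=\tr\la+\tr\ca=\tr\nu$,
this proves $\nu\prec\la\da(S)$.

Now suppose that $\la\da(S)=\nu\da$. Then equality holds throughout \eqref{chain}, for
every $s$. Exactly $p_s$ eigenvalues of $S$ are at most $t_s$, so by Lemma \ref{fan} the
first equality shows that $Z_s$ is the sum of the corresponding eigenspaces. With
$Z_0=\{0\}$, we obtain
\[
Z_0\subset Z_1\subset\dots\subset Z_q=\C^d\qquad\text{and}\qquad
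Z_s\ominus Z_{s-1}=\ker(S-t_sI).
\]

1. The equalities $\|Pg_i\|^2=a_i$ give $g_i\in Z_s$ for $i>j$. So each $g_i$ either lies
in $Z_s$ or is orthogonal to it. If $s$ is the first index with $g_i\in Z_s$, then
$g_i\in Z_s\ominus Z_{s-1}$.

2. By Lemma \ref{fan}, the equality $\tr PS_0=\sum_{i=j+1}^m\la_i$ shows that $Z_s$
reduces $S_0$, and that the eigenvalues of $S_0$ on $Z_s$ are $(\la_i)_{i:\,\nu_i\le t_s}$,
with multiplicity. Hence $Z_s\ominus Z_{s-1}$ reduces $S_0$, with eigenvalues
$(\la_i)_{i:\,\nu_i=t_s}$. Diagonalizing $S_0$ on each of these spaces, we get an ONB with
$S_0v_i=\la_iv_i$ and $Sv_i=\nu_iv_i$. Then $S_\cG v_i=(S-S_0)v_i=\mu_iv_i$.
\end{proof}

\subsection{Characterization of the minimizers}

The next statement contains \cite[Theorem 3.4]{MRS2} and the first item of
\cite[Theorem 5.1]{MRS2}.

\begin{teo}\label{spectral}
The entries of $\nu$ are positive, and the minimum of $P_f$ on $\Ca$ is $\tr f(\nu)$.
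Moreover:
\begin{enumerate}
\item For $\cF=(\cF_0,\cG)\in\Ca$ the following conditions are equivalent:
\begin{enumerate}
\item $\cF$ is a global minimizer of $P_f$ on $\Ca$;
\item $\la\da(S_\cF)=\nu\da$;
\item $\cF\in\Cop$ and $\la\da(S_\cG)=\mu$.
\end{enumerate}
\item The vector $\mu$ is the unique minimizer of $\gamma\mapsto\tr f(\la+\gamma)$ on
$\Gamma_d(\ca)$.
\item If $0<\mu_i=\mu_{i+1}$, then $\la_i=\la_{i+1}$.
\end{enumerate}
\end{teo}

\begin{proof}
Some completion $\cF$ is a frame, and Theorem \ref{core} gives
$\nu\ua_1\ge\la\ua_1(S_\cF)>0$. In particular $\tr f(\nu)$ is finite. By Theorem
\ref{core} and (M1), every $\cF\in\Ca$ satisfies $P_f(\cF)\ge\tr f(\nu)$, with equality
exactly when (b) holds. (If $f(0)=+\infty$ and $S_\cF$ is singular, the inequality is
trivially strict.) The completions of Lemma \ref{horn} satisfy
$P_f(\cF_\gamma)=\tr f(\la+\gamma)$, so the bound is attained by $\cF_\mu$. This proves
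that (a) and (b) are equivalent. Item 2 of Theorem \ref{core} shows that (b) implies (c),
and (c) implies (b) by the definition of $\Cop$.

For $\gamma\in\Gamma_d(\ca)$ we have $\tr f(\la+\gamma)=P_f(\cF_\gamma)\ge\tr f(\la+\mu)$.
If equality holds, then $\cF_\gamma$ is a global minimizer, and (c) gives $\gamma=\mu$.
This proves item 2. Item 3 follows from item 1 of Lemma \ref{shape} with $l=i+1$.
\end{proof}

By item 1, the global minimizers of $P_f$ on $\Ca$ and on $\Cop$ are the same. They are
also the same for every $f$, as was conjectured in \cite{MRS2} and proved in \cite{MRS3}.

\section{On the geometry of the optimal completions}\label{sec:struct}

\subsection{Irreducible subsequences}

A sequence of nonzero vectors is \emph{irreducible} if it does not split into two nonempty
mutually orthogonal subsequences. The connected components of the graph that joins $i$ to
$l$ when $\langle g_i,g_l\rangle\ne0$ partition $\cG$ into mutually orthogonal irreducible
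subsequences. We can now prove the remaining items of \cite[Theorem 5.1]{MRS2}.

\begin{teo}\label{geom}
Let $\cF=(\cF_0,\cG)$ be a global minimizer of $P_f$ on $\Ca$, and let
$\cG_1,\dots,\cG_p$ be the partition of $\cG$ into mutually orthogonal irreducible
subsequences. Then, for each $s\in\I{p}$:
\begin{enumerate}
\item there is $c_s>0$ such that $S_\cF\,g=c_s\,g$ for every $g$ in $\cG_s$;
\item $S_{\cG_s}$ commutes with $S_{\cF_0}$.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorems \ref{spectral} and \ref{core}, the operator $S_\cF$ is positive definite and
each $g_i$ is one of its eigenvectors. Distinct eigenspaces are orthogonal, so an
irreducible subsequence lies in a single eigenspace. This proves item 1, and shows that
$S_{\cG_s}$ commutes with $S_\cF$. It also commutes with $S_\cG=\sum_lS_{\cG_l}$, because
the summands have mutually orthogonal ranges. Hence it commutes with
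$S_{\cF_0}=S_\cF-S_\cG$.
\end{proof}

\subsection{Reduction to a finite set}

The following set was introduced in \cite[5.5]{MRS2}.

\begin{fed}\label{defE}
Choose $r\in\I{d}$, and partitions $\{K_s\}_{s\in\I{p}}$ of $\I{r}$ and
$\{J_s\}_{s\in\I{p}}$ of $\I{k}$ into the same number of nonempty blocks. Define
\[
c_s=\frac1{|K_s|}\Big(\sum_{i\in K_s}\la_i+\sum_{i\in J_s}a_i\Big),\qquad
\gamma_i=\begin{cases}c_s-\la_i&\text{if } i\in K_s,\\ 0&\text{if } i>r.\end{cases}
\]
The finite set $\efin$ consists of those vectors $\gamma$ obtained in this way that are
nonnegative, decreasing, and satisfy $(a_i)_{i\in J_s}\prec(\gamma_i)_{i\in K_s}$ for every
$s\in\I{p}$.
\end{fed}

\noindent Our last theorem on completions is \cite[Theorem 5.6]{MRS2}.

\begin{teo}\label{finite}
The vector $\mu$ belongs to $\efin$, and it is the unique minimizer of
$\gamma\mapsto\tr f(\la+\gamma)$ on this set. Consequently, $\cF=(\cF_0,\cG)\in\Ca$ is a
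global minimizer of $P_f$ if and only if $\cF\in\Cop$ and $\la\da(S_\cG)$ is the element
of $\efin$ that minimizes $\tr f(\la+\gamma)$.
\end{teo}

\begin{proof}
By (M2) we have $\efin\subseteq\Gamma_d(\ca)$. In view of Theorem \ref{spectral}, it only
remains to show that $\mu\in\efin$.

Let $r$ be the number of positive entries of $\mu$. Since $\ca\prec\mu$, we have $r\le k$,
and the numbers $T_j=\sum_{i\le j}(\mu_i-a_i)$, for $0\le j\le r$, are nonnegative. Cut
$\I{r}$ into the maximal intervals $K_1,\dots,K_p$ on which $\nu$ is constant, listed from
left to right. Put
\[
J_s=K_s\quad\text{for } s<p,\qquad J_p=K_p\cup\{r+1,\dots,k\}.
\]
As $\nu$ is decreasing on $\I{r}$, item 2 of Lemma \ref{shape} shows that $T_j=0$ whenever
$j+1$ is the first index of some $K_s$. So the partial sums of $\mu$ along $K_s$ dominate
those of $\ca$. Together with $\tr\mu=\tr\ca$, it also follows that
$\sum_{i\in K_s}\mu_i=\sum_{i\in J_s}a_i$ for every $s$. Both vectors are decreasing, and
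therefore $(a_i)_{i\in J_s}\prec(\mu_i)_{i\in K_s}$. Finally, summing $\nu_i=\la_i+\mu_i$
over $K_s$ shows that the constant value of $\nu$ on $K_s$ is $c_s$. So $\mu$ is the vector
that Definition \ref{defE} associates with these partitions.
\end{proof}

\begin{rem}
The blocks found above consist of consecutive indices, and they pair the smallest
eigenvalues of $S_0$ with the largest norms. This is the pattern conjectured in
\cite{MRS2} and established in \cite{MRS3}. All the proofs in this note apply without
change to $\R^d$.
\end{rem}

\subsection{An example}

\begin{exa}
Take the non-feasible data $\la=(1,2,4,5,9)$ and $\ca=(3.5,\,2)$ of
\cite[Example 5.10]{MRS2}. Here $Q=\{(5.5-x,\,x,0,0,0):0\le x\le2\}$, and the objective
decreases on this range of $x$. Thus $\mu=(3.5,\,2,0,0,0)$ and $\nu=(4.5,\,4,4,5,9)$. For
$t=4$ the sublevel set is $\{2,3\}$, and the test subspace is a plane in
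$\gen\{e_1,e_2,e_3\}$ orthogonal to $g_1$. By \eqref{chain}, the two smallest eigenvalues
of any completion add up to at most $\la_2+\la_3+a_2=8$. The completion
$g_1=\sqrt{3.5}\,e_1$, $g_2=\sqrt2\,e_2$ has spectrum $\nu$ and attains this bound.
\end{exa}

\section{Appendix: the case of equality in Lidskii's inequality}

The result below is \cite[Theorem 6.8]{MRS2}. Taking traces of squares reduces it to
Theobald's condition for equality in the trace inequality for a product \cite{The}, which
in turn follows from Lemma \ref{fan}.

\begin{teo}
Let $A,B$ be Hermitian $d\times d$ matrices, $\alpha=\la\ua(A)$ and $\beta=\la\da(B)$. If
$\la\da(A+B)=(\alpha+\beta)\da$, then there is an ONB $\{v_i\}_{i\in\I{d}}$ with
$Av_i=\alpha_iv_i$ and $Bv_i=\beta_iv_i$ for all $i\in\I{d}$.
\end{teo}

\begin{proof}
From $\tr(A+B)^2=\sum_i(\alpha_i+\beta_i)^2$ we get $\tr AB=\sum_i\alpha_i\beta_i$. Take an
ONB with $Bu_i=\beta_iu_i$, and let $Z_p=\gen\{u_1,\dots,u_p\}$. Then
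$B=\beta_dI+\sum_{p<d}(\beta_p-\beta_{p+1})P_{Z_p}$, so
\[
0=\tr AB-\sum_i\alpha_i\beta_i
 =\sum_{p<d}(\beta_p-\beta_{p+1})\Big(\tr P_{Z_p}A-\sum_{i\le p}\alpha_i\Big).
\]
By Lemma \ref{fan} every term is nonnegative, and hence zero. So, if $\beta_p>\beta_{p+1}$
or $p=d$, then $Z_p$ reduces $A$ with eigenvalues $\alpha_1,\dots,\alpha_p$. The successive
orthogonal differences of these subspaces are the eigenspaces of $B$. Diagonalizing $A$ on
each of them gives the required basis.
\end{proof}

\end{document}
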